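# Higher-order phase transitions up to the critical coefficient: boundary layers and one-dimensional interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Γ-limit of double-well energies perturbed by derivatives up to order $k$, with intermediate coefficients of either sign, on both sides of the exact stability threshold. The result holds in every dimension and on Lipschitz domains. Below the threshold the limit is an anisotropic perimeter plus a boundary energy, which can be strictly negative. The case of order two on an interval proves a conjecture of Cicalese, Spadaro and Zeppieri. We also show that, for Euclidean norms and small negative coefficients, the surface tension is given by the one-dimensional profile problem. Finally, we remove the nondegeneracy assumption from the theorem of Brusca, Donati and Solci.

## 1. Introduction

Let $d\ge1$, $k\ge2$, and let $\Omega\subset\mathbb R^d$ be a bounded open set with Lipschitz boundary. Fix real numbers $q_1,\dots,q_{k-1}$, put $q_k=1$, and fix norms $|\cdot|_\ell$ on symmetric $\ell$-tensors. We study

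$$F_\varepsilon(u)=\int_\Omega\Big(\frac1\varepsilon W(u)+\sum_{\ell=1}^kq_\ell\,\varepsilon^{2\ell-1}|\nabla^\ell u|_\ell^2\Big)dx,\qquad u\in H^k(\Omega),$$

extended by $+\infty$ outside $H^k(\Omega)$. We write $F_\varepsilon(u,A)$ for the integral over $A$, and set $F=F_1$ and $\mathcal H=\mathcal H^{d-1}$. A norm without subscript is Euclidean (Frobenius).

### Known results

For $q_1=\dots=q_{k-1}=0$ and the operator norm, Brusca, Donati and Solci [BDS] proved Γ-convergence to $m_k\operatorname{Per}$, where $m_k$ is the optimal energy of a one-dimensional profile. They also proved compactness in measure for $d=1$. They assume $W(s)\ge\alpha\min\{(|s|-1)^2,\beta\}$. Orders one and two are due to Modica–Mortola [MM] and Fonseca–Mantegazza [FMa]. Fractional orders in higher dimension are treated by Braides and Picerni [BP].

Small negative coefficients were treated for $k=2$ in [CSZ, CDFL], and for $d=1$ in [BGK]. The most general result I know is that of Brusca, Donati and Trifone [BDT]. It covers all $d$, $k$ and norms, on $C^1$ domains, for potentials $W\ge\alpha(|s|-1)^2$ satisfying a monotonicity condition. The limit is an anisotropic perimeter.

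These results leave two questions open.

1. **The sharp range.** All these Γ-convergence theorems take the negative coefficients small enough that $F_\varepsilon\ge0$ for small $\varepsilon$. Large negative coefficients produce oscillations [MPT]. For $d=1$, $k=2$ and the quartic potential, [CSZ, Introduction] conjectured that $F_\varepsilon$ Γ-converges all the way to the onset of oscillations, to a sharp-interface energy plus a constant accounting for possible boundary layers.
2. **The surface tension.** For $d\ge2$ and negative coefficients, it is known only through a $d$-dimensional cell problem. The reduction to one dimension in [BDT] requires all $q_\ell\ge0$.

### New results

We use the following hypotheses.

- **(W1)** $W:\mathbb R\to[0,\infty)$ is continuous and vanishes exactly at $\pm1$.
- **(W2)** $W(s)/s^2\to\infty$ as $|s|\to\infty$.
- **(W3)** $W(s)\le C(1+W(t))$ whenever $s$ lies between $0$ and $t$.

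Define

$$\Lambda=\sup\frac{-\int_Q\sum_{\ell<k}q_\ell|\nabla^\ell v|_\ell^2}{\int_Q\big(W(v)+|\nabla^kv|_k^2\big)}\in[0,\infty].$$

The supremum is over all cubes $Q$ and all $Q$-periodic $v\in H^k_{\rm loc}(\mathbb R^d)$ for which the denominator is finite and nonzero. It does not depend on $\Omega$, and it is positively homogeneous in $(q_1,\dots,q_{k-1})$.

Let $\nu$ be a unit vector and $a\in\{\pm1\}$. In the next two formulas, $Q'$ ranges over all cubes in $\nu^\perp$, and $v$ is periodic under the lattice generated by $Q'$:

$$g(\nu)=\inf\Big\{\frac{F(v,Q'+\mathbb R\nu)}{\mathcal H(Q')}:\ v=\operatorname{sign}(x\cdot\nu)\text{ for large }|x\cdot\nu|\Big\},$$

$$\tau_a(\nu)=\inf\Big\{\frac{F(v,Q'+(0,\infty)\nu)}{\mathcal H(Q')}:\ v=a\text{ for large }x\cdot\nu\Big\}.$$

Here $v$ is of class $H^k$ on bounded open subsets of $\mathbb R^d$ in the first formula, and of $\{x\cdot\nu>0\}$ in the second.

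**Theorem 1 (sharp range).** *Assume (W1)–(W3).*

*(a) Let $\Lambda<1$. Then $c\le g\le C$ and $-C\le\tau_{\pm1}\le0$ for some $c,C>0$. Every sequence with $\varepsilon\to0$ and $\sup F_\varepsilon(u_\varepsilon)<\infty$ has a subsequence converging in $L^2(\Omega)$ to an element of $BV(\Omega;\{\pm1\})$. The functionals $F_\varepsilon$ Γ-converge in $L^2(\Omega)$ to*

$$F_0(u)=\int_{J_u}g(\nu_u)\,d\mathcal H+\int_{\partial\Omega}\tau_{\operatorname{tr}u}(\nu_\Omega)\,d\mathcal H$$

*on $BV(\Omega;\{\pm1\})$, and to $+\infty$ elsewhere. Here $J_u$ is the jump set, $\nu_u$ is its normal, and $\nu_\Omega$ is the inner normal to $\Omega$.*

*(b) Let $\Lambda>1$. Then $\inf F_\varepsilon\le-c/\varepsilon$ for small $\varepsilon$, compactness fails even in measure, and the Γ-limit is $-\infty$ at every $u\in L^2(\Omega;\{\pm1\})$.*

The boundary term already occurs in the standard model.

**Theorem 2 (quartic model).** *Let $k=2$, $q_1=-\lambda$ and $W(s)=(1-s^2)^2$, with Euclidean norms. Let $\lambda_c(d)$ be the infimum of $\int(W(v)+|\nabla^2v|^2)\big/\int|\nabla v|^2$ over nonconstant periodic $v$. Then $\lambda_c(d)\ge4/5$ for every $d$. For every $\lambda<\lambda_c(d)$ the Γ-limit is*

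$$g\,\mathcal H(J_u)+\tau\,\mathcal H(\partial\Omega),$$

*with constants $g>0\ge\tau$. Moreover, $\tau<0$ if $\lambda>12/\sqrt{245}=0.766\ldots$*

For $d=1$ this proves the conjecture of [CSZ] and shows that the boundary layers do appear. Their threshold is $k_1=\lambda_c(1)/2$, so their bound $k_1\ge1/8$ improves to $k_1\ge2/5$.

Next, define the one-dimensional profile energy

$$m=\inf\Big\{\int_{\mathbb R}\Big(W(V)+\sum_{\ell=1}^kq_\ell|V^{(\ell)}|^2\Big)dt:\ V\in H^k_{\rm loc}(\mathbb R),\ V(\pm\infty)=\pm1\Big\},$$

where each term is required to be integrable. If $q_1=\dots=q_{k-1}=0$, this is the constant $m_k$ of [BDS].

**Theorem 3 (one-dimensional interfaces).** *Assume (W1)–(W3), $W\in C^2$, $W''(\pm1)>0$ and $\inf W''>-\infty$. Let all norms be Euclidean. For every $B>0$ there is $\eta=\eta(W,d,k,B)>0$ such that, if $-\eta\le q_\ell\le B$ for all $\ell<k$, then $\Lambda<1$, $\tau_{\pm1}=0$ and $g\equiv m$. Thus the Γ-limit is $m\,\mathcal H(J_u)$.*

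**Theorem 4 (pure order $k$).** *Let $q_1=\dots=q_{k-1}=0$.*

*(a) Assume only (W1) and $\liminf_{|s|\to\infty}W(s)>0$. Let $|\cdot|_k$ be the operator norm or the Euclidean norm. In every dimension, sequences of bounded energy are precompact in measure, with limits in $BV(\Omega;\{\pm1\})$. Moreover $m_k>0$, and $F_\varepsilon$ Γ-converges to $m_k\mathcal H(J_u)$ in measure and in $L^1$.*

*(b) Assume (W1)–(W3), and let $|\cdot|_k$ come from any scalar product. Then $g=m_k\gamma^{**}$, where $\gamma^{**}$ is the convex envelope of $\gamma(\zeta)=|\zeta^{\otimes k}|_k^{1/k}$.*

Theorem 4(a) contains the main theorems of [BDS] for $k\ge2$. It allows arbitrarily degenerate wells and adds compactness for $d\ge2$.

The case $\Lambda=1$ is not treated. Hypothesis (W2) is stronger at infinity than the assumption in [BDT], but Theorem 1 is false for potentials of quadratic growth (see the remark in Section 7).

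The proofs use the blow-up method [FMü] and De Giorgi's averaging over layers, as do [CDFL, BDT]. The main new ingredients are:

- a coercivity estimate on arbitrary open sets (Lemma 3);
- a blow-up at Lipschitz boundary points for energies without a sign (Section 5);
- a Poincaré inequality for the tangential derivatives of cell minimizers (Section 7).

## 2. Coercivity and compactness

Put

$$f[u]=W(u)+\sum_{\ell=1}^k q_\ell|\nabla^\ell u|_\ell^2,\qquad \bar f[u]=W(u)+\sum_{\ell=1}^k|q_\ell||\nabla^\ell u|_\ell^2,\qquad N[u]=\sum_{\ell=0}^{k-1}|\nabla^\ell u|^2 .$$

A subscript $\varepsilon$ on these densities means that $\nabla^\ell$ is replaced by $\varepsilon^\ell\nabla^\ell$. Set $G_\varepsilon(u,A)=\varepsilon^{-1}\int_A\bar f_\varepsilon[u]$ and $G=G_1$. Clearly

$$|f|\le\bar f,\qquad f\ge\delta\bar f-CN\quad\text{for }0\le\delta\le1.\tag{2.1}$$

A *cut-off at scale $\varepsilon$* is a smooth function $0\le\varphi\le1$ with $|\nabla^j\varphi|\le C\varepsilon^{-j}$ for $j\le k$. When $d=1$, tangential variables and lateral cut-offs are omitted throughout, and $Q'$ is a point.

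Hypotheses (W1)–(W3) are in force unless stated otherwise.

**Lemma 1.** *Let $A$ be open and satisfy a cone condition. For each $\theta>0$ there is $K_\theta$, depending on $A$ only through the cone, such that for $u\in H^k_{\rm loc}(A)$ and measurable $D\subset A$,*

$$\int_D(N[u]-K_\theta)_+\le\theta\int_{A\cap(D+B_1)}\big(W(u)+|\nabla^ku|_k^2\big).$$

*Proof.* Apply Sobolev's integral representation [BS, §§4.1–4.2] in a cone of small height $\rho$ with vertex $x$. For $\ell<k$ and almost every $x$,

$$|\nabla^\ell u(x)|\le C_\rho\int_{A\cap B_\rho(x)}|u|+C\int_{A\cap B_\rho(x)}\frac{|\nabla^ku(z)|}{|x-z|^{d-1}}\,dz,$$

with $C$ independent of $\rho$. By Cauchy–Schwarz,

$$N[u](x)\le C'_\rho\int_{A\cap B_1(x)}u^2+C\rho\int_{A\cap B_1(x)}\frac{|\nabla^ku(z)|^2}{|x-z|^{d-1}}\,dz.$$

By (W2), $u^2\le\sigma W(u)+C_\sigma$ for every $\sigma>0$. Choose $\rho$ small and then $\sigma$ small. Subtract the resulting constant and integrate over $D$. ∎

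Let $\varphi$ be a cut-off at scale $1$, and let $|b|\le1$ have bounded derivatives up to order $k$. Leibniz's rule and (W3) give

$$\bar f[\varphi u+(1-\varphi)b]\le C(\bar f[u]+N[u]+1).\tag{2.2}$$

By Lemma 1, for $S\subset A$,

$$G(\varphi u+(1-\varphi)b,S)\le C\big(G(u,A\cap(S+B_1))+|S|\big).\tag{2.3}$$

**Lemma 2.** *If $\Lambda<1$, there is $\delta\in(0,1]$ such that $F(u,\mathbb R^d)\ge\delta G(u,\mathbb R^d)$ whenever $u-a\in H^k(\mathbb R^d)$ has compact support and $a=\pm1$.*

*Proof.* Let $I_\ell=\int|\nabla^\ell u|_\ell^2$ and $J=\int W(u)+I_k$. We may assume $J<\infty$. Extending $u$ periodically from a large cube gives $F\ge(1-\Lambda)J$.

Let $j$ be the least index with $q_j\ne0$. If $j=k$, we are done. Otherwise the definition of $F$ gives

$$|q_j|I_j\le F+J+\sum_{j<\ell<k}|q_\ell|I_\ell.$$

By Plancherel, $I_\ell\le\sigma I_j+C_\sigma I_k$ for $j<\ell<k$ and any $\sigma>0$. Absorbing these terms gives $I_j\le CF$, and hence $G\le CF$. ∎

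For an open set $D$, write $D^s=\{x\in D:\operatorname{dist}(x,\partial D)<s\}$.

**Lemma 3.** *Let $\Lambda<1$. For every $\theta>0$ there are $M,K$ such that, for all $\varepsilon\le1$, all open $D\subset\Omega$, and all $u$ of finite energy,*

$$F_\varepsilon(u,D)\ge\delta G_\varepsilon(u,D)-\theta G_\varepsilon(u,\Omega\cap(D+B_\varepsilon))-\frac K\varepsilon|D^{M\varepsilon}|.$$

*Proof.* The sets $\Omega/\varepsilon$ share a cone condition, so we may rescale to $\varepsilon=1$. For $j=1,\dots,n$ put

$$S_j=\{x\in D:3j\le\operatorname{dist}(x,\partial D)\le3j+1\}.$$

The sets $S_j+B_1$ are disjoint subsets of $D$. Choose $j$ with $G(u,S_j+B_1)\le G(u,D)/n$. Set $M=3n+2$ and $D'=\{x\in D:\operatorname{dist}(x,\partial D)>3j+1\}$.

Take a cut-off $\varphi$ equal to $1$ on $D'$ and to $0$ outside $D'\cup S_j$. Lemma 2 applied to $\varphi u+1-\varphi$, together with (2.3), gives

$$(F-\delta G)(u,D')\ge-\frac CnG(u,D)-C|D^M|.$$

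Since $D\setminus D'\subset D^M$, inequality (2.1) and Lemma 1 give

$$(F-\delta G)(u,D\setminus D')\ge-\frac\theta2G(u,\Omega\cap(D+B_1))-C_\theta|D^M|.$$

Add the two inequalities and take $n\ge2C/\theta$. ∎

With $D=\Omega$ and $\theta=\delta/2$ we obtain

$$F_\varepsilon(u)\ge\tfrac\delta2G_\varepsilon(u,\Omega)-C_\Omega .\tag{2.4}$$

**Lemma 4.** *Assume only (W1) and $\liminf_{|s|\to\infty}W(s)>0$.*

*(a) If $Q$ is a cube and $\int_Q(W(v_n)+|\nabla^kv_n|^2)\to0$, then a subsequence converges in $H^k(Q)$ to $1$ or to $-1$.*

*(b) If $\varepsilon\to0$ and $G_\varepsilon(u_\varepsilon,\Omega)\le S$, then a subsequence converges in measure to some $u\in BV(\Omega;\{\pm1\})$ with $|Du|(\Omega)\le CS$.*

*Proof.* (a) By Poincaré's inequality there are polynomials $p_n$ of degree less than $k$ with $v_n-p_n\to0$ in $H^k$. Hence $|p_n|\to1$ in measure. The $p_n$ are bounded, since otherwise a subsequence of $p_n/\|p_n\|$ would converge to a nonzero polynomial vanishing almost everywhere. Any limit $p$ satisfies $|p|\equiv1$.

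(b) Fix $\sigma\in(0,1/2]$ and a unit cube $Q$. By (a) there is $c_\sigma>0$ such that $G(v,3Q)<c_\sigma$ implies $\|v-a\|_{L^2(3Q)}<\sigma$ for some $a=\pm1$.

Consider the cubes of a grid of side $\varepsilon$ whose triples lie in $\Omega$. On each, let $\bar u_\varepsilon=1$ if the mean of $u_\varepsilon$ is nonnegative, and $\bar u_\varepsilon=-1$ otherwise. After rescaling, the smallness condition holds on all but $CSc_\sigma^{-1}\varepsilon^{1-d}$ of these cubes. Where it holds, the mean square of $u_\varepsilon-\bar u_\varepsilon$ is at most $\sigma^2$, and $\bar u_\varepsilon$ has the same value on all neighbouring cubes.

Let $\Omega'\Subset\Omega$. Taking $\sigma=1/2$ gives $|D\bar u_\varepsilon|(\Omega')\le CS$ for small $\varepsilon$. Taking $\sigma$ arbitrary gives $u_\varepsilon-\bar u_\varepsilon\to0$ in measure on $\Omega'$. Compactness in $BV$ and a diagonal argument finish the proof. ∎

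Under (W2), a bound on $\int W(u_\varepsilon)$ makes $u_\varepsilon^2$ equi-integrable. So (2.4) and Lemma 4 prove the compactness statement in Theorem 1(a).

Lemma 4(a) also shows that **the infimum $m$ is unchanged if we require $V(t)=\operatorname{sign}t$ for large $|t|$.** Indeed, an admissible $V$ satisfies $V(\pm n+\cdot)\to\pm1$ in $H^k(0,1)$, and hence uniformly. Cutting off on these intervals costs $o(1)$.

## 3. Coordinates at the boundary

Given a point $x_0$, a unit vector $\nu$, and a vector $e$ with $e\cdot\nu=1$, write

$$x=x_0+y+te,\qquad y\in\nu^\perp,\ t\in\mathbb R.$$

Then $dx=dy\,dt$. Derivatives in the energy are always taken with respect to $x$. Let $Q'_r\subset\nu^\perp$ be a centred cube of side $r$, and put

$$Z_r=Q'_r\times(-r,r),\qquad Z_r^+=Q'_r\times(0,r).$$

The energy per period of a laterally periodic function is the same on oblique and on right prisms.

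**Lemma 5.** *For $\mathcal H$-almost every $x_0\in\partial\Omega$ there are such coordinates, with $\nu=\nu_\Omega(x_0)$ and $|e|\le C_\Omega$, having the following properties.*

*(i) Near $x_0$, $\Omega=\{t>h(y)\}$, where $h$ is Lipschitz, $h(0)=0$, and $\nabla h$ has Lebesgue value $0$ at $0$.*

*(ii) For each $\eta>0$ there are $\eta$-Lipschitz functions $h^\pm$ with $h^\pm(0)=0$ and $h^-\le h\le h^+$ near $0$, such that the set $U=\{h^-\ne h^+\}$ has density zero at $0$.*

*Proof.* Work in a Lipschitz chart. By the theorems of Rademacher, Egorov and Lusin, almost every base point belongs to, and is a density point of, a compact set $E$ on which the graph function is uniformly differentiable with continuous gradient.

Take $e$ in the vertical direction of the chart. Passing to $(y,t)$ subtracts the tangent affine function and changes the base variable linearly. This gives (i).

For small $r_0$ we have $|h(y)-h(z)|\le\eta|y-z|$ whenever $z\in E\cap\overline B_{r_0}$ and $y\in\overline B_{r_0}$. With $z$ ranging over $E\cap\overline B_{r_0}$, put

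$$h^+(y)=\min_z\big(h(z)+\eta|y-z|\big),\qquad h^-(y)=\max_z\big(h(z)-\eta|y-z|\big).$$

Then $h^-\le h\le h^+$ on $B_{r_0}$, with equality on $E\cap B_{r_0}$. ∎

Below, $\rho_s$ denotes a standard mollifier supported in the ball of radius $s$.

## 4. The upper bound and the supercritical case

### The upper bound

Rotating a fixed competitor changes its energy continuously. Hence $g$ and $\tau_a$ are upper semicontinuous, with values a priori in $[-\infty,\infty)$. In particular $g$ is bounded above. Testing with a constant gives $\tau_a\le0$, and replacing $v(x)$ by $v(-x)$ shows that $g$ is even.

By monotone convergence, it suffices to prove the upper bound with continuous functions $\hat g>g$ and $\hat\tau_a>\tau_a$ in place of $g$ and $\tau_a$. The resulting functional is continuous under strict convergence in $BV(\Omega;\{\pm1\})$, by Reshetnyak's theorem and the continuity of the trace [AFP, Theorems 2.39 and 3.88].

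Every set of finite perimeter in $\Omega$ can be approximated in $L^1(\Omega)$ and in relative perimeter by polyhedral sets $E\subset\mathbb R^d$ with $\mathcal H(\partial E\cap\partial\Omega)=0$ (see [Ba, Lemma 3.1] or [BDT, §2]). The Γ-limsup is lower semicontinuous, so we may assume $u=2\chi_E-1$ for such a set.

Start with $u^0_\varepsilon=u*\rho_\varepsilon$, and fix $\sigma>0$. We modify $u^0_\varepsilon$ near the interface and near the boundary.

**The interface.** Choose finitely many disjoint closed $(d-1)$-cubes $P_i\subset\Omega$ in the relative interiors of the faces of $E$, covering all of $\partial E\cap\overline\Omega$ except a set of measure less than $\sigma$. Let $x_i\in P_i$, and let $\nu_i$ be the inner normal of $E$ there. Choose a competitor $v_i$ for $g(\nu_i)$ with energy per unit area less than $\hat g(\nu_i)$.

For a large fixed $T$, replace $u^0_\varepsilon$ in the slab $P_i+(-T\varepsilon,T\varepsilon)\nu_i$ by

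$$\varphi\,v_i((x-x_i)/\varepsilon)+(1-\varphi)u_\varepsilon^0.$$

Here $\varphi$ is a tangential cut-off at scale $\varepsilon$. It vanishes near the edge of $P_i$ and equals $1$ at distance greater than $\varepsilon$ from that edge.

The transition region meets $O(\varepsilon^{2-d})$ period cells. By (2.2), each costs $O(\varepsilon^{d-1})$. So the slab has energy at most $\hat g(\nu_i)\mathcal H(P_i)+o(1)$. Outside the slabs, $\bar f_\varepsilon[u_\varepsilon^0]$ is bounded and, for small $\varepsilon$, is nonzero on a subset of $\Omega$ of volume at most $C\sigma\varepsilon$. This part contributes at most $C\sigma$.

**The boundary.** Let $x_0\in\partial\Omega\setminus\partial E$ be as in Lemma 5, so that $u$ equals a constant $a$ near $x_0$. Choose a competitor $v$ for $\tau_a(\nu)$ with energy per unit area $\tau'<\hat\tau_a(\nu)$, and with $v=a$ for $t\ge T$. Put

$$h_\varepsilon=h^-*\rho_\varepsilon-\eta\varepsilon,\qquad v_\varepsilon(y,t)=v\Big(\frac y\varepsilon,\frac{t-h_\varepsilon(y)}\varepsilon\Big).$$

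We have $h^--2\eta\varepsilon\le h_\varepsilon\le h^-$, so $v_\varepsilon$ is defined on $\Omega\cap Z_r$ for small $r$. Also $\varepsilon^{j-1}|\nabla^jh_\varepsilon|\le C\eta$ for $1\le j\le k$. By the chain rule, the energy of $v_\varepsilon$ on $\{y\in Q'_r,\ t>h_\varepsilon\}$ is at most $(\tau'+C_v\eta)r^{d-1}+o(1)$.

We must discard the region $\{h_\varepsilon<t\le h\}$. Let $\beta_s(y)=\int_0^s(\bar f[v]+N[v])\,dt$, which is periodic and locally integrable. The energy of the discarded region is bounded in absolute value by

$$C\int_{Q'_r}\beta_{2\eta}(y/\varepsilon)\,dy+C\int_{U\cap Q'_r}\beta_T(y/\varepsilon)\,dy .$$

As $\varepsilon\to0$, this tends to $Cr^{d-1}\operatorname{mean}(\beta_{2\eta})+C\mathcal H(U\cap Q'_r)\operatorname{mean}(\beta_T)$. The first mean tends to zero with $\eta$, and $\mathcal H(U\cap Q'_r)=o(r^{d-1})$.

Define $u_\varepsilon$ in $\Omega\cap Z_r$ by cutting $v_\varepsilon$ off to $a$ at scale $\varepsilon$ near the lateral sides. As above, this costs $o(1)$. Fix $\eta$ small. By Lemma 5(i), for all sufficiently small $r$,

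$$\limsup_{\varepsilon\to0}F_\varepsilon(u_\varepsilon,\Omega\cap Z_r)\le\int_{\partial\Omega\cap Z_r}\hat\tau_a(\nu_\Omega)\,d\mathcal H.$$

The boxes $Z_r$ have bounded eccentricity, and $\mathcal H$ is doubling on $\partial\Omega$. By Vitali's theorem, finitely many such closed boxes, disjoint from each other and from $\partial E$, cover all of $\partial\Omega$ except a set of measure less than $\sigma$. Make the modification in each of them.

The resulting functions converge to $u$ in $L^2$ and satisfy the required bound up to $C\sigma$. Letting $\sigma\to0$ proves

$$\Gamma\text{-}\limsup F_\varepsilon\le F_0.\tag{4.1}$$

### Bounds on the densities

Let $\Lambda<1$. By (2.4), Lemma 4(b) and (4.1),

$$F_0(u)\ge c\,\mathcal H(J_u)-C_\Omega.$$

Taking $u$ with arbitrarily many parallel interfaces gives $g\ge c$. Next take $u\equiv a$ on a unit cube having $\nu$ as one of its inner normals. The constant $C_\Omega$ can be chosen independently of the orientation of the cube, so $\tau_a(\nu)\ge-C$.

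### Proof of Theorem 1(b)

If $\Lambda>1$, some periodic $v$ has negative mean energy. It is nonconstant, so $v(x/\varepsilon)$ has no subsequence converging in measure. On the other hand, $F_\varepsilon(v(\cdot/\varepsilon))\le-c/\varepsilon$ for small $\varepsilon$.

Let $u$ be polyhedral, and let $P\subset\Omega$ be a small closed cube away from its interface. Replace $u^0_\varepsilon$ in $P$ by $v(x/\varepsilon)$, using a cut-off at scale $\varepsilon$. By (2.2), the energy is at most $C-c|P|/\varepsilon$. The squared $L^2$ distance from $u$ is at most $C|P|+o(1)$. Shrinking $P$ and using the density of polyhedral functions in $L^2(\Omega;\{\pm1\})$ proves (b). ∎

## 5. The lower bound

Let $\Lambda<1$ and $u_\varepsilon\to u$ in $L^2$. We may pass to a subsequence realizing the liminf and assume that its energies are bounded above. Then $G_\varepsilon(u_\varepsilon,\Omega)$ is bounded by (2.4), and $u\in BV(\Omega;\{\pm1\})$.

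Along a further subsequence, the measures $F_\varepsilon(u_\varepsilon,\cdot\cap\Omega)$ and $G_\varepsilon(u_\varepsilon,\cdot\cap\Omega)$ converge weakly\* on $\mathbb R^d$ to measures $\mu$ and $\bar\mu$. We have $|\mu|\le\bar\mu$ and $\lim F_\varepsilon(u_\varepsilon)=\mu(\overline\Omega)$.

### Step 1. Gluing

Put

$$\Psi_\varepsilon(v,b)=\max_{0\le s\le1}W(sv+(1-s)b)+|v-b|^2+\sum_{\ell=1}^k\varepsilon^{2\ell}\big(|\nabla^\ell v|^2+|\nabla^\ell b|^2\big).$$

Let $Z$ be $Z_r$ or $Z_r^+$, and let $S=Z\setminus Z_{r-s}$ with $2\varepsilon\le s<r$. For $v,b\in H^k(Z)$ there is $w\in H^k(Z)$, equal to $b$ near $\partial Z_r$, such that

$$F_\varepsilon(w,Z)\le F_\varepsilon(v,Z)+G_\varepsilon(v,S)+G_\varepsilon(b,S)+\frac Cs\int_S\Psi_\varepsilon(v,b).\tag{5.1}$$

Indeed, $S$ contains $\lfloor s/\varepsilon\rfloor$ disjoint shells $Z\cap Z_{r-(j-1)\varepsilon}\setminus Z_{r-j\varepsilon}$. Choose the one on which $\int\Psi_\varepsilon$ is least. Let $w=b+\varphi(v-b)$, where the cut-off $\varphi$ passes from $1$ to $0$ across that shell. There $\bar f_\varepsilon[w]\le C\Psi_\varepsilon(v,b)$, which gives (5.1).

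Fix a smooth $\omega:\mathbb R\to[-1,1]$ with $\omega(t)=\operatorname{sign}t$ for $|t|\ge1$. Let $b_\varepsilon$ be either a constant $\pm1$ or $\omega(t/\varepsilon)$, and let $b$ be its limit. For measurable $A\subset\Omega$,

$$\limsup_{\varepsilon\to0}\int_A\Psi_\varepsilon(u_\varepsilon,b_\varepsilon)\le C|A\cap\{u\ne b\}|.\tag{5.2}$$

To see this, note that $\varepsilon^k\nabla^ku_\varepsilon\to0$ in $L^2$. By the Gagliardo–Nirenberg inequality, $\varepsilon^\ell\nabla^\ell u_\varepsilon\to0$ in $L^2$ for $1\le\ell\le k$. The same holds for $b_\varepsilon$. The first term of $\Psi_\varepsilon$ is at most $C(1+W(u_\varepsilon))$ by (W3), and it tends to zero in measure on $\{u=b\}$. Since $W(u_\varepsilon)\to0$ in $L^1$, (5.2) follows.

### Step 2. The negative part of $\mu$

Let $\Sigma=J_u\cup\partial\Omega$. We claim that $\mu^-\ll\mathcal H\llcorner\Sigma$.

First let $Z=Z_r\Subset\Omega$ be a box in standard coordinates with $\bar\mu(\partial Z)=0$. Let $a$ be a value that $u$ takes on at least half of $Z$. Apply (5.1) with $v=u_\varepsilon$ and $b=a$. Its left side is nonnegative by Lemma 2. Letting $\varepsilon\to0$ and then $s\to0$ gives

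$$\mu(Z)\ge-C\int_{\partial Z}|\operatorname{tr}u-a|\,d\mathcal H\ge-C|Du|(Z).$$

The last step uses the trace and Poincaré inequalities, with the trace taken from inside $Z$. By differentiation of measures, $\mu\ge-C|Du|$ in $\Omega$.

Now let $x\in\partial\Omega$. Lemma 3 with $D=\Omega\cap B_r(x)$ and $\theta=\delta$ gives $\mu(B_r(x))\ge-Cr^{d-1}$ whenever $\bar\mu(\partial B_r(x))=0$. By approximation this holds for all small $r$.

At $\mu^-$-almost every $x$ we have $\mu^+(B_r(x))/\mu^-(B_r(x))\to0$. So $\mu^-$ has bounded upper $(d-1)$-density at $\mu^-$-almost every point of $\partial\Omega$. This proves the claim [AFP, Theorem 2.56].

Let $\mu'$ be the Radon–Nikodym density of $\mu$ with respect to $\mathcal H\llcorner\Sigma$. The claim gives

$$\mu(\overline\Omega)\ge\int_\Sigma\mu'\,d\mathcal H.\tag{5.3}$$

At $\mathcal H$-almost every $x_0\in\Sigma$, with normal $\nu$, the rescaled measures $r^{1-d}\mu(x_0+r\,\cdot)$ converge to $\mu'(x_0)\mathcal H\llcorner\nu^\perp$. The rescalings of $\bar\mu$ also converge to a finite multiple of $\mathcal H\llcorner\nu^\perp$. Fix such a point, and allow constants to depend on it. Write

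$$\langle X\rangle=\limsup_{r\to0}\limsup_{\varepsilon\to0}r^{1-d}X.$$

Then, for every compact set $A$,

$$\langle F_\varepsilon(u_\varepsilon,\Omega\cap Z_r)\rangle=\mu'(x_0),\qquad\langle G_\varepsilon(u_\varepsilon,\Omega\cap(x_0+rA))\rangle\le C\mathcal H(A\cap\nu^\perp).\tag{5.4}$$

### Step 3. Interface points

Let $x_0\in J_u$, and take $e=\nu$ pointing towards $\{u=1\}$. Apply (5.1) in $Z_r$ with $v=u_\varepsilon$, $b=\omega(t/\varepsilon)$ and $s=\sigma r$. After periodic extension and rescaling, $w$ is a competitor for $g(\nu)$. So the left side of (5.1) is at least $g(\nu)r^{d-1}$.

Since $|Z_r\cap\{u\ne\operatorname{sign}t\}|=o(r^d)$, (5.2) and (5.4) give $g(\nu)\le\mu'(x_0)+C\sigma$. Hence $g(\nu)\le\mu'(x_0)$.

### Step 4. Boundary points

Let $x_0\in\partial\Omega$ be as in Lemma 5, and put $a=\operatorname{tr}u(x_0)$. We may assume

$$|\Omega\cap Z_r\cap\{u\ne a\}|=o(r^d).\tag{5.5}$$

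Fix small $\theta,\eta,\sigma>0$. For $t\ge0$ define

$$\psi_\varepsilon(y,t)=(h^+*\rho_{t+\varepsilon})(y)+\eta\varepsilon,\qquad\Phi(y,t)=(y,t+\psi_\varepsilon(y,t)).$$

Then $|\partial_t\psi_\varepsilon|\le\eta$, and

$$h^+\le\psi_\varepsilon(\cdot,0)\le h^++2\eta\varepsilon,\qquad|\nabla^j\psi_\varepsilon|\le C\eta(t+\varepsilon)^{1-j}\quad(1\le j\le k).$$

For small $\eta$ and $\varepsilon<r$, we also have $|\psi_\varepsilon|\le r/4$ on $Z_r^+$. So, for small $r$, $\Phi$ is a diffeomorphism of $Z_r^+$ onto a subset of $\Omega$, with Jacobian $1+O(\eta)$. Put

$$D_\varepsilon=\{y\in Q'_r,\ h(y)<t<\psi_\varepsilon(y,0)\}.$$

Up to a null set, the disjoint union $D_\varepsilon\cup\Phi(Z_r^+)$ differs from $\Omega\cap Z_r$ only within $Q'_r\times[3r/4,5r/4]$. By (5.4),

$$\langle F_\varepsilon(u_\varepsilon,\Phi(Z_r^+))\rangle\le\mu'(x_0)+\langle-F_\varepsilon(u_\varepsilon,D_\varepsilon)\rangle.\tag{5.6}$$

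*The energy in $D_\varepsilon$.* Let $M$ be given by Lemma 3. The layer $D_\varepsilon^{M\varepsilon}$ is covered by three parts.

- Over $Q'_r\setminus U$, the set $D_\varepsilon$ has height at most $2\eta\varepsilon$. This part has volume at most $2\eta\varepsilon r^{d-1}$.
- Over $U\cap Q'_r$, the points within $M\varepsilon$ of the two bounding Lipschitz graphs have volume at most $CM\varepsilon\mathcal H(U\cap Q'_r)$.
- The height of $D_\varepsilon$ is everywhere at most $C\eta r$. So the points within $M\varepsilon$ of the lateral sides have volume at most $CM\varepsilon\eta r^{d-1}$.

Since $U$ has density zero, Lemma 3 and (5.4) yield

$$\langle-F_\varepsilon(u_\varepsilon,D_\varepsilon)\rangle\le C\theta+C_\theta\eta.\tag{5.7}$$

*Flattening.* Set $\tilde u_\varepsilon=u_\varepsilon\circ\Phi$. By the chain rule,

$$\varepsilon^\ell\big|\nabla^\ell\tilde u_\varepsilon-(\nabla^\ell u_\varepsilon)\circ\Phi\big|\le C\eta\Big(\varepsilon^\ell|\nabla^\ell u_\varepsilon|\circ\Phi+\frac{\varepsilon}{t+\varepsilon}\,N_\varepsilon[u_\varepsilon]^{1/2}\circ\Phi\Big).$$

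Hence $f_\varepsilon[\tilde u_\varepsilon]$ and $\bar f_\varepsilon[\tilde u_\varepsilon]$ differ from $f_\varepsilon[u_\varepsilon]\circ\Phi$ and $\bar f_\varepsilon[u_\varepsilon]\circ\Phi$, respectively, by at most

$$C\eta\Big(\bar f_\varepsilon[u_\varepsilon]\circ\Phi+(1+t/\varepsilon)^{-2}N_\varepsilon[u_\varepsilon]\circ\Phi\Big).$$

Write $N_\varepsilon\le K_1+(N_\varepsilon-K_1)_+$. The weight $(1+t/\varepsilon)^{-2}$ has integral $\varepsilon$ over $t>0$. So Lemma 1 gives, for small $\varepsilon$,

$$\frac1\varepsilon\int_{Z_r^+}(1+t/\varepsilon)^{-2}N_\varepsilon[u_\varepsilon]\circ\Phi\le K_1r^{d-1}+CG_\varepsilon(u_\varepsilon,\Omega\cap Z_{2r}).$$

Together with (5.4), (5.6) and (5.7), this shows

$$\langle F_\varepsilon(\tilde u_\varepsilon,Z_r^+)\rangle\le\mu'(x_0)+C\theta+C_\theta\eta.$$

Let $S=Z_r^+\setminus Z_{(1-\sigma)r}$. Every point of $\Phi(S)$ has $y\notin Q'_{(1-\sigma)r}$ or $t\ge r/4$. The same estimates therefore give

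$$\langle G_\varepsilon(\tilde u_\varepsilon,S)\rangle\le C\sigma+C\eta.$$

Finally, $\Psi_\varepsilon(\tilde u_\varepsilon,a)\le C\Psi_\varepsilon(u_\varepsilon,a)\circ\Phi$. By (5.2) and (5.5),

$$\Big\langle\frac1{\sigma r}\int_S\Psi_\varepsilon(\tilde u_\varepsilon,a)\Big\rangle=0.$$

*Conclusion.* Apply (5.1) in $Z_r^+$ with $v=\tilde u_\varepsilon$, $b=a$ and $s=\sigma r$. After periodic extension and rescaling, $w$ is a competitor for $\tau_a(\nu)$. Hence

$$\tau_a(\nu)\le\mu'(x_0)+C\theta+C_\theta\eta+C\sigma.$$

Let $\eta\to0$, and then $\theta,\sigma\to0$. With Step 3 and (5.3), we obtain $\lim F_\varepsilon(u_\varepsilon)\ge F_0(u)$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Here $\Lambda=\lambda_+/\lambda_c(d)$. Rotation invariance and the evenness of $W$ make $g$ and $\tau_{\pm1}$ constant, with $\tau_1=\tau_{-1}$. By Theorem 1, only the two numerical claims remain.

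**The bound $\lambda_c(d)\ge4/5$.** By mollification it suffices to consider smooth periodic $u$. Put $p=|\nabla u|$ and $\beta=\sqrt{4/5}$. Let $T$ be truncation to $[-1,1]$, and define

$$h(s)=\begin{cases}\frac45(s^3-s),&|s|\le1,\\ (s^2-1)\operatorname{sign}s,&|s|\ge1.\end{cases}$$

The functions $h$, $T$ and their derivatives are evaluated at $u$ below. The Lipschitz field $(h+\beta pT)\nabla u$ is periodic, so its divergence has integral zero. We have $|\nabla p|\le|\nabla^2u|$ and $\int(\Delta u)^2=\int|\nabla^2u|^2$. Therefore

$$\int(h'+\beta pT')p^2\le\int\big(\beta|T|p|\nabla^2u|+|h+\beta pT||\Delta u|\big)\le\int|\nabla^2u|^2+\frac12\int\big(\beta^2T^2p^2+(h+\beta pT)^2\big).$$

It follows that $\int\big(W(u)-\frac45p^2+|\nabla^2u|^2\big)\ge\int\mathcal R$, where

$$\mathcal R=W(u)+\big(h'-\tfrac45-\tfrac45T^2\big)p^2+\beta T'p^3-\beta Thp-\tfrac12h^2 .$$

We check that $\mathcal R\ge0$ almost everywhere. Put $X=|1-u^2|$. On $\{|u|<1\}$ we have $Th\le0$, so

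$$\mathcal R\ge X^2\big(1-\tfrac8{25}u^2\big)-\tfrac85Xp^2+\beta p^3\ge X^3-\tfrac{512}{675}X^3\ge0,$$

where we minimized over $p\ge0$. On $\{|u|>1\}$,

$$\mathcal R\ge\tfrac12X^2+\tfrac25p^2-\beta Xp=\tfrac12(X-\beta p)^2\ge0.$$

On $\{|u|=1\}$, $p=0$ almost everywhere. This proves the bound.

**The sign of $\tau$.** Let $V(s)=1-s^2$ and $L^2=18/7$. Then

$$A_0=\int_0^LW(V)=\frac{16}{245}L^5,\qquad A_1=\int_0^L(V')^2=\frac43L^3,\qquad A_2=\int_0^L(V'')^2=4L.$$

For $\kappa>0$, the function $v(t)=V((L-\kappa t)_+)$ is a competitor for $\tau_1$. Its energy is

$$\kappa^{-1}\big(A_0-\lambda A_1\kappa^2+A_2\kappa^4\big).$$

For $\lambda>0$, this is negative for some $\kappa$ exactly when $\lambda^2>4A_0A_2/A_1^2=144/245$. ∎

In [CSZ], the threshold $k_1$ is the infimum of the same quotient, with potential $W/4$, over functions on intervals whose derivative vanishes at both ends. Even reflection makes such a function periodic. Conversely, a periodic function can be cut at a critical point. Rescaling then gives $k_1=\lambda_c(1)/2$, as stated in Section 1.

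## 7. Proof of Theorem 3

By rotation invariance take $\nu=e_d$, and write $x=(y,t)$. We assume $\eta\le1$. All constants in this section depend only on $W,d,k,B$.

### Step 1. Positivity on unit cubes

The hypotheses imply $W(s)\ge c(|s|-1)^2$. We first prove a version on unit cubes $Q$ of the interpolation inequalities in [CSZ, CDFL, BGK, BDT]:

$$\sum_{\ell=1}^{k-1}\int_Q|\nabla^\ell v|^2\le C\int_Q\big(W(v)+|\nabla^kv|^2\big).\tag{7.1}$$

Choose a polynomial $p$ of degree less than $k$ with $\|v-p\|_{H^k(Q)}\le C\|\nabla^kv\|_{L^2(Q)}$. For some $a=\pm1$, the set $E=\{x\in Q:av\ge0\}$ has measure at least $1/2$. On $E$ we have $|v-a|^2\le CW(v)$. Moreover,

$$\|p-a\|_{H^k(Q)}\le C\|p-a\|_{L^2(E)}$$

uniformly in $E$. Indeed, by compactness, $|Q\cap\{|P|<s\}|\to0$ as $s\to0$, uniformly over normalized polynomials $P$ of degree less than $k$. The triangle inequality now gives (7.1).

For small $\eta$, it follows that

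$$F(v,Q)\ge\tfrac12G(v,Q)\quad\text{for every unit cube }Q.\tag{7.2}$$

Summing, and averaging over translates, extends (7.2) to cubes of integer side and to the period cells in the definitions of $\Lambda$, $g$ and $\tau_a$. Thus $\Lambda\le1/2$ and $\tau_a=0$.

Let $X_{L,T}$ be the class of $v\in H^k_{\rm loc}(\mathbb R^d)$ that are $L$-periodic in each coordinate of $y$ and equal $\operatorname{sign}t$ for $|t|\ge T$. Put $P=(0,L)^{d-1}\times\mathbb R$. By (7.2), Rellich's theorem and Fatou's lemma, $F(\cdot,P)$ has a minimizer $u$ in $X_{L,T}$. We show that $u$ depends only on $t$ when $L$ and $T$ are large.

### Step 2. The transition region is thin

Let $Q_R(x)$ be the cube of side $R$ centred at $x$. We claim that there are $R_0,C$ such that, for every integer $R\ge R_0$ and all $L,T>2R$,

$$S_R:=\sup_xG(u,Q_R(x))\le CR^{d-1}.\tag{7.3}$$

The supremum is finite by periodicity. Fix a centre, and consider the shells

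$$A_j=Q_{R+6j+2}\setminus Q_{R+6j},\qquad0\le j<n:=\lfloor R/6\rfloor.$$

The sets $A_j+B_1$ are disjoint and lie in $Q_{2R}$. So $G(u,A_j+B_1)\le2^dS_R/n$ for some $j$.

The cube $Q_{2R}$ meets at most one component of $\{|t|\ge T\}$. Let $a$ be the value of $u$ on that component, or $a=1$ if it meets neither. Replace $u$ by $a$ in $Q_{R+6j}$, cut off across $A_j$, and repeat the change periodically. The new function belongs to $X_{L,T}$. Minimality, (7.2) and (2.3) give

$$\tfrac12G(u,Q_R)\le F(u,Q_{R+6j+2})\le C\big(S_R/n+R^{d-1}\big).$$

Take the supremum over centres. For large $R$ the term $CS_R/n$ can be absorbed, which proves (7.3).

### Step 3. A Poincaré inequality for tangential derivatives

Fix $i<d$ and put $w=\partial_iu$. We claim that, for large $L$ and $T$,

$$\sum_{\ell=0}^{k-2}\int_P|\nabla^\ell w|^2\le C\int_P|\nabla^{k-1}w|^2,\tag{7.4}$$

with $C$ independent of $L$, $T$ and $\eta$.

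The translate $u^s=u(\cdot+se_i)$ is also a minimizer. Hence

$$F(u,P)+F(u^s,P)-2F\big(\tfrac12(u+u^s),P\big)\le0.$$

Put $w_s=(u^s-u)/s$, and let $c_s(x)$ be the minimum of $W''$ between $u(x)$ and $u^s(x)$. Taylor's formula and the parallelogram identity give

$$\frac14\int_Pc_sw_s^2+\frac12\sum_{\ell=1}^kq_\ell\int_P|\nabla^\ell w_s|^2\le0 .$$

Drop the nonnegative term with $\ell=k$. As $s\to0$, we have $w_s\to w$ in $H^{k-1}(P)$. Along a subsequence, $c_s\to W''(u)$ almost everywhere, and $c_s\ge\inf W''$. Fatou's lemma gives

$$\int_PW''(u)w^2\le2\eta\sum_{\ell=1}^{k-1}\int_P|\nabla^\ell w|^2.\tag{7.5}$$

Choose $\kappa,r>0$ such that $W''\ge\kappa$ within distance $r$ of the wells. Put $Y=\{||u|-1|>r\}$. Then (7.5) implies

$$\kappa\int_Pw^2\le C\int_{P\cap Y}w^2+2\sum_{\ell=1}^{k-1}\int_P|\nabla^\ell w|^2.\tag{7.6}$$

On $Y$ we have $W(u)\ge c>0$. So (7.3) gives $|Y\cap Q_R(x)|\le CR^{d-1}$ for every $x$. Split $w$ on $Q_R(x)$ into its mean and its oscillation, and apply Poincaré's inequality:

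$$\int_{Y\cap Q_R(x)}w^2\le\frac CR\int_{Q_R(x)}w^2+CR^2\int_{Q_R(x)}|\nabla w|^2.$$

Integrating over $x\in P$ gives the same inequality with $P$ in place of $Q_R(x)$. Fix $R$ so large that the first term on the right can be absorbed in (7.6). For $L,T>2R$ we obtain

$$\int_Pw^2\le C\sum_{\ell=1}^{k-1}\int_P|\nabla^\ell w|^2.$$

By Plancherel on the periodic cylinder, for $0<\ell<k-1$ and any $\sigma>0$,

$$\int_P|\nabla^\ell w|^2\le\sigma\int_Pw^2+C_\sigma\int_P|\nabla^{k-1}w|^2.$$

These two inequalities prove (7.4).

### Step 4. Conclusion

Let $E_\ell=\sum_{i<d}|\nabla^{\ell-1}\partial_iu|^2$. Counting the entries of $\nabla^\ell u$ that contain a tangential index gives

$$E_\ell\le|\nabla^\ell u|^2-|\partial_t^\ell u|^2\le\ell E_\ell.$$

Let $I(y)$ be the one-dimensional energy of $u(y,\cdot)$. By (7.4), for small $\eta$,

$$F(u,P)-\int_{(0,L)^{d-1}}I(y)\,dy\ge\int_P\Big(E_k-\eta\sum_{\ell<k}\ell E_\ell\Big)\ge\frac12\int_PE_k .$$

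Almost every slice $u(y,\cdot)$, regarded as a function on $\mathbb R^d$, belongs to $X_{L,T}$. Hence $L^{d-1}I(y)\ge F(u,P)$, and the left side above is nonpositive. So $E_k=0$, and (7.4) gives $\partial_iu=0$ for all $i<d$.

After a rotation about $e_d$, every competitor for $g(e_d)$ belongs to classes $X_{L,T}$ with $L$ and $T$ arbitrarily large. Therefore $g\ge m$. The reverse inequality follows from the last observation of Section 2. ∎

**Remark (quadratic growth does not suffice in Theorem 1).** Take $d=k=2$, Euclidean norms, $W(s)=(|s|-1)^2$ and $q_1=-\lambda<0$. The proof of (7.1) applies, so $\Lambda<1$ for small $\lambda$.

On the wedge $\{0<x_2<\alpha x_1\}$ let $v=x_2\chi(\sqrt\alpha\,x_1)$, where $0\ne\chi\in C_c^\infty(0,1)$. Then

$$\int|\nabla v|^2\ge c,\qquad\int\big(v^2+|\nabla^2v|^2\big)\le C\alpha.$$

Take $\alpha$ small, and let $\Omega$ be a triangle with this corner. Since $W(s)\le1+s^2$, we have $F_\varepsilon(Av(\cdot/\varepsilon))\to-\infty$ as $A\to\infty$, for every small $\varepsilon$. Compactness therefore fails.

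## 8. Proof of Theorem 4

**(a)** Compactness is Lemma 4(b). For the upper bound, use the interface construction of Section 4 with $v_i(x)=V(x\cdot\nu_i)$, where $V$ is nearly optimal for $m_k$ and constant near $\pm\infty$. Make no modification at the boundary. All functions involved are uniformly bounded, so (W2) and (W3) are not needed. This upper bound and Lemma 4(b) imply $m_k>0$.

For the lower bound, first let $d=1$. Suppose $u_\varepsilon\to u$ in measure with bounded energy. On either side of a jump, take a short interval on which $u$ equals a constant $a$, and divide it into intervals of length $\varepsilon$. For small $\varepsilon$, at least half of these satisfy $|u_\varepsilon-a|<1$ on at least half of their length. One of those has energy $O(\varepsilon)$.

By Lemma 4(a), the rescaled functions on the chosen interval converge to $a$ in $H^k(0,1)$. Cutting off there, on both sides of the jump, produces a competitor for $m_k$ at cost $o(1)$. So each jump costs at least $m_k$.

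For $d>1$, both norms satisfy $|\nabla^ku|_k\ge|\partial_\xi^ku|$ for unit vectors $\xi$. Slicing and Fatou's lemma give, for every open $A\subset\Omega$,

$$\liminf F_\varepsilon(u_\varepsilon,A)\ge m_k\int_{J_u\cap A}|\nu_u\cdot\xi|\,d\mathcal H.$$

Optimizing $\xi$ on disjoint open sets, as in the standard slicing method [Br], gives the lower bound $m_k\mathcal H(J_u)$.

**(b)** Testing with $V(x\cdot\nu/\gamma(\nu))$ gives $g\le m_k\gamma$. By Theorem 1, the functional $\int_{J_u}g(\nu_u)\,d\mathcal H$ is a Γ-limit and hence lower semicontinuous. The one-homogeneous extension of $g$ is therefore convex [AFP, §5.2]. Thus $g\le m_k\gamma^{**}$.

For the converse we use the Fourier transform on the period cell, as [BP] do for fractional energies, and then slice in an oblique direction. Let $\xi$ satisfy $\xi\cdot\nu>0$ and $|\xi\cdot\zeta|\le\gamma(\zeta)$ for all $\zeta$. Let $v$ be a competitor for $g(\nu)$.

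The field $\nabla v$ is square-integrable on the periodic cylinder and is curl-free. So its Fourier transform has the form $c(\zeta)\zeta$ with $c$ scalar. By Plancherel,

$$\int|\nabla^kv|_k^2=\int\gamma(\zeta)^{2k}|c(\zeta)|^2\ge\int(\xi\cdot\zeta)^{2k}|c(\zeta)|^2=\int|\partial_\xi^kv|^2.$$

Parametrize a period cell by $y+s\xi$, with $y\in Q'$ and $s\in\mathbb R$. The Jacobian is $\xi\cdot\nu$, and almost every slice $s\mapsto v(y+s\xi)$ is a competitor for $m_k$. Hence $g(\nu)\ge m_k\,\xi\cdot\nu$. The supremum of $\xi\cdot\nu$ over these $\xi$ is $\gamma^{**}(\nu)$. ∎

## References

- **[AFP]** L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
- **[Ba]** S. Baldo, Minimal interface criterion for phase transitions in mixtures of Cahn–Hilliard fluids, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 7 (1990), 67–90.
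- **[BDS]** G. C. Brusca, D. Donati, M. Solci, Higher-order singular perturbation models for phase transitions, arXiv:2402.13626.
- **[BDT]** G. C. Brusca, D. Donati, C. Trifone, Singular perturbations models in phase transitions for anisotropic higher-order materials, *Calc. Var. PDE* 64 (2025), no. 243.
- **[BGK]** D. Brazke, G. Götzmann, H. Knüpfer, Γ-convergence of higher-order phase transition models, arXiv:2503.08309.
- **[BP]** A. Braides, M. Picerni, Higher-order nonlocal gradient theory of phase transitions: the higher-dimensional case, arXiv:2612.03845.
- **[Br]** A. Braides, *Approximation of Free-Discontinuity Problems*, Springer, 1998.
- **[BS]** S. C. Brenner, L. R. Scott, *The Mathematical Theory of Finite Element Methods*, 3rd ed., Springer, 2008.
- **[CDFL]** M. Chermisi, G. Dal Maso, I. Fonseca, G. Leoni, Singular perturbation models in phase transitions for second-order materials, *Indiana Univ. Math. J.* 60 (2011), 367–409.
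- **[CSZ]** M. Cicalese, E. N. Spadaro, C. I. Zeppieri, Asymptotic analysis of a second-order singular perturbation model for phase transitions, *Calc. Var. PDE* 41 (2011), 127–150. Statements are quoted from arXiv:0911.0786.
- **[FMa]** I. Fonseca, C. Mantegazza, Second order singular perturbation models for phase transitions, *SIAM J. Math. Anal.* 31 (2000), 1121–1143.
- **[FMü]** I. Fonseca, S. Müller, Quasiconvex integrands and lower semicontinuity in $L^1$, *SIAM J. Math. Anal.* 23 (1992), 1081–1098.
- **[MM]** L. Modica, S. Mortola, Un esempio di Γ-convergenza, *Boll. Un. Mat. Ital. B* 14 (1977), 285–299.
- **[MPT]** V. J. Mizel, L. A. Peletier, W. C. Troy, Periodic phases in second-order materials, *Arch. Rational Mech. Anal.* 145 (1998), 343–382.
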